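\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}

\begin{document}
\title{Exact holographic backgrounds for the charmonium sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct holographic backgrounds which satisfy the heavy-quark
QCD sum rules for every moment. The first, built from the
Painlev\'e III function of the Ising model, reproduces the massive
quark loop exactly and accommodates the $\alpha_s$ and gluon
condensate corrections to first order. The second reproduces exactly
the resonance plus continuum form of the data, which the shift and
dip model missed by up to $21\%$. A confining version gives the four
lowest measured moments to about $0.5\%$ with no parameter fitted to
them.
\end{abstract}

\maketitle

\section{Introduction}

Holographic models of charmonium are usually built from the masses
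and decay constants of a few states. The heavy-quark sum rules of
Shifman, Vainshtein, and Zakharov (SVZ) \cite{SVZ} are a stronger
test, because they involve the whole spectrum. They concern the
polarization function of the current $\bar c\gamma^\mu c$,
\begin{equation}\label{eq:disp}
\Pi(Q^2)=-\frac{3Q^2}{16\pi^2}\int\frac{R_c(s)\,ds}{s(s+Q^2)},
\end{equation}
where $R_c$ is the charm part of the $e^+e^-$ cross section ratio.
Its moments,
\begin{equation}\label{eq:moment}
\mathscr{M}_n=\frac{3}{16\pi^2}\int\frac{R_c\,ds}{s^{n+1}}
=\frac{1}{n!}\Big(-\frac{d}{dQ^2}\Big)^{n}\Pi\,\Big|_{Q^2=0},
\end{equation}
can be obtained both from data and from the operator product
expansion (OPE).

Hohler \cite{Hohler} applied this test to the ``shift and dip''
model of Ref.~\cite{GHS}. The first moment came out $21\%$ too low,
and $\Pi$ deviated by up to $26\%$ for $Q^2\le10$~GeV$^2$. He left
two problems open: to repair the first moment while keeping the
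$J/\psi$ and $\psi'$, and to find how the background scales with the
quark mass.

Later models have improved the spectroscopy with new dilaton profiles
\cite{Braga} and with neural networks \cite{Zhang}, and isospectral
transformations have been used to adjust a ground state decay
constant \cite{iso}. The closest recent work is that of Chen,
Giannuzzi, and Nicotri \cite{CGN}. They fit a dilaton numerically to
two states and to one term of the large $Q^2$ expansion, and they
remark that the higher mass corrections would require a different
ansatz. In the other direction, inverse spectral theory
\cite{GL,Krein} shows that a positive spectral function determines a
background, at least in a generalized sense, and such reconstructions
are in current use \cite{recon}. To our knowledge, however, no
background has been exhibited which reproduces either side of the
heavy-quark sum rules for all $n$.

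In this paper we construct such backgrounds. The main result is
Eq.~(\ref{eq:main}), whose polarization function equals the massive
quark loop at every $Q^2$. It gives the dependence on the quark mass,
and it contains both a shift and a dip, neither of which is put in by
hand. The remaining terms of the SVZ expansion are included by
Eq.~(\ref{eq:dB}). On the experimental side, Eq.~(\ref{eq:closed})
gives closed form backgrounds with the physical $J/\psi$ and $\psi'$.
One removes the discrepancy of Ref.~\cite{Hohler} completely, and
another is confining and agrees with the present data within errors.

Section~\ref{sec:holo} describes the class of models. The backgrounds
and their moments are found in Sec.~\ref{sec:moments} and compared
with data in Sec.~\ref{sec:results}. Section~\ref{sec:disc} contains
a discussion, and the longer derivations are in the Appendixes.

\section{Charmonium models from gauge/gravity duality}
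\label{sec:holo}

We use the same action as Refs.~\cite{Hohler,GHS},
\begin{equation}
S=-\frac{1}{4g_5^2}\int d^5x\sqrt{g}\,e^{-\Phi}V_{MN}V^{MN},
\end{equation}
with $ds^2=e^{2A(z)}(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2)$. Only the
combination $w=e^B=e^{A-\Phi}$ enters, and $zw\to1$ as $z\to0$. When
quoting a dilaton we take the metric to be AdS, so that
$w=e^{-\Phi}/z$.

A transverse component of the field obeys $(wV')'=Q^2wV$. With
$P=-wV'/Q^2$ this becomes
\begin{equation}\label{eq:eom}
V'=-Q^2P/w,\qquad P'=-wV.
\end{equation}
For $V(0)=1$ the polarization function is
\begin{equation}\label{eq:polar}
g_5^2\,\Pi(Q^2)=P(\epsilon),\qquad \epsilon\to0,
\end{equation}
up to a constant which is fixed by $\Pi(0)=0$. The function
$\sqrt w\,V$ solves a Schr\"odinger equation with the holographic
potential $U=B''/2+B'^2/4$.

In the infrared we require a finite action,
$\int^\infty(wV^2+P^2/w)\,dz<\infty$. This selects a unique solution,
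since the Wronskian of two such solutions is both constant and
integrable. It also agrees with the condition $V(\infty)=0$ of
Ref.~\cite{Hohler}. Indeed,
\begin{equation}\label{eq:PV}
(PV)'=-(wV^2+Q^2P^2/w),
\end{equation}
so for $Q^2>0$ a solution which vanishes at infinity has $PV>0$
everywhere, and hence a finite action.

At large $Q^2$ these models give $\Pi\simeq-(2g_5^2)^{-1}\log Q^2$,
while Eq.~(\ref{eq:disp}) with $R_c\to4/3$ gives
$-(4\pi^2)^{-1}\log Q^2$. Therefore
\begin{equation}\label{eq:g5}
g_5^2=6\pi^2/N_c=2\pi^2.
\end{equation}
References \cite{Hohler,GHS} used $12\pi^2/N_c$, which is the value
for an isospin current \cite{EKSS}. The factor of 2 between the two
currents is also noted in Ref.~\cite{CGN}. We will see in
Sec.~\ref{sec:results} that it accounts for the discrepancy found in
Ref.~\cite{Hohler}.

We will need the solution which is regular at the boundary. For
$Q^2=-s$, define $v(z,s)$ and $h(z,s)$ by
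\begin{equation}\label{eq:reg}
v'=h/w,\quad h'=-s\,wv,\quad v(0)=0,\quad h(0)=1.
\end{equation}

These functions allow one to add narrow states to any background.
Choose masses $m_k$ and decay constants $f_k$, let $v_k,h_k$ be the
solutions at $s=m_k^2$, and form the positive definite matrices
\begin{equation}\label{eq:NK}
\begin{split}
N_{jk}&=\frac{\delta_{jk}}{g_5^2f_k^2}+\int_0^z\frac{h_jh_k}{w}\,dz',\\
K_{jk}&=\frac{\delta_{jk}}{g_5^2f_k^2}+m_jm_k\int_0^z w\,v_jv_k\,dz'.
\end{split}
\end{equation}
Then the background
\begin{equation}\label{eq:insert}
\tilde w=w\left(\frac{\det N}{\det K}\right)^2
\end{equation}
is smooth, positive, and asymptotically AdS, and
\begin{equation}\label{eq:poles}
\tilde\Pi(Q^2)=\Pi(Q^2)+\sum_k\frac{f_k^2}{m_k^2+Q^2}+{\rm const}.
\end{equation}
This is the double commutation method \cite{GL,Teschl} written in
holographic variables. A direct proof is given in
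Appendix~\ref{app:add}.

\section{Calculation of moments}
\label{sec:moments}

\subsection{OPE expansion}\label{sec:ope}

Let $\mu=2m_c$ and $t=Q^2/\mu^2=\sinh^2\theta$. The leading term of
the OPE is the quark loop, for which
$R_c=\frac23\beta(3-\beta^2)$ with $\beta=(1-\mu^2/s)^{1/2}$, and
\begin{equation}\label{eq:loop}
2\pi^2\,\Pi^{(0)}=\frac56-\frac1{2t}
-\Big(1-\frac1{2t}\Big)\theta\coth\theta .
\end{equation}
We now construct a background with this polarization function. In
this subsection and in Appendix~\ref{app:lax}, primes denote
derivatives with respect to $x=\mu z$.

The construction starts from the radial sinh-Gordon form of the
Painlev\'e III equation,
\begin{equation}\label{eq:sg}
u''+u'/x=2\sinh2u .
\end{equation}
We use the following result from the theory of the Ising model
\cite{WMTB,MTW}. Equation (\ref{eq:sg}) has a real solution, smooth
for $0<x<\infty$, with
\begin{equation}\label{eq:ising}
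\begin{aligned}
e^{-u}&=x\ell\,[1+O(x^4\ell^2)], & x&\to0,\\
u&=\tfrac2\pi K_0(2x)+O(e^{-4x}), & x&\to\infty,
\end{aligned}
\end{equation}
where $\ell=-\log(x/4)-\gamma_{\rm E}$. From this solution we form
\begin{equation}\label{eq:W}
\omega=-\tfrac12u'-\sinh u,\qquad W=1+\omega'+\omega^2,
\end{equation}
and consider the linear equation
\begin{equation}\label{eq:aux}
\chi''=(W+t)\chi .
\end{equation}
Appendix~\ref{app:lax} establishes two facts about it. First, for
$t\ge0$ the decaying solution $\chi_t$ is positive and can be
normalized so that
\begin{equation}\label{eq:chi}
\chi_t=\sqrt x\,\big[\ell-\theta\coth\theta+O(x^2\ell^3)\big].
\end{equation}
Second, the solution $\varphi$ at $t=\frac12$ which behaves as
$\sqrt x$ at the origin is positive and grows as $e^{\sqrt{3/2}\,x}$.

The Wronskian of these two solutions equals 1 at the origin, so
\begin{equation}\label{eq:D}
D_t\equiv\chi_t\varphi'-\chi_t'\varphi
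=1+\big(\tfrac12-t\big)\int_0^x\chi_t\varphi\,dx'.
\end{equation}
In particular $D_0\ge1$. The \emph{quark loop model} is the
background
\begin{equation}\label{eq:main}
\boxed{\;e^{B(z)}=\mu\left[\frac{D_0(\mu z)}{\varphi(\mu z)}\right]^2,
\qquad g_5^2=2\pi^2.\;}
\end{equation}
It is smooth and positive, it approaches $1/z$ at the boundary, and
its only parameter is the quark mass.

To find its polarization function, note that
$D_t/\varphi=(\varphi'/\varphi)\chi_t-\chi_t'$ is the Darboux
transform of $\chi_t$. It therefore solves Eq.~(\ref{eq:aux}) with
$W$ replaced by $W-2(\log\varphi)''$. Dividing by the solution at
$t=0$ shows that
\begin{equation}
V=D_t/D_0
\end{equation}
obeys $(e^BV')'=t\,e^BV$. It equals 1 at the boundary and falls as
$e^{-(\cosh\theta-1)x}$, so it is the required bulk field. For
$x\to0$, Eqs.~(\ref{eq:chi}) and (\ref{eq:D}) give
\begin{equation}
\frac{V'}{x}=\big(\tfrac12-t\big)(\ell-\theta\coth\theta)
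-\tfrac12(\ell-1)+o(1).
\end{equation}
Equation (\ref{eq:polar}) then reads
\begin{equation}
g_5^2\Pi=-\frac{V'}{tx}
=\ell-\frac1{2t}-\Big(1-\frac1{2t}\Big)\theta\coth\theta .
\end{equation}
After the value $\ell-\frac56$ at $t=0$ is subtracted, this is exactly
Eq.~(\ref{eq:loop}). The moments of the model are thus those of SVZ,
\begin{equation}
\mathscr{M}_n=\frac{3}{4\pi^2}\,
\frac{2^n(n+1)(n-1)!}{(2n+3)!!}\,\frac1{(4m_c^2)^n},
\end{equation}
for every $n\ge1$.

The limiting forms of the background are also derived in
Appendix~\ref{app:lax}. The dilaton is a function of $m_cz$ alone,
with
\begin{equation}\label{eq:limits}
\Phi\simeq\begin{cases}
3m_c^2z^2, & z\to0,\\
4m_cz-\log(m_cz)+{\rm const}, & z\to\infty.
\end{cases}
\end{equation}
The holographic potential diverges as $3/(4z^2)$ at the boundary, and
at large $x$
\begin{equation}\label{eq:dip}
U-4m_c^2\simeq-4m_c^2\,\frac{5+2\sqrt6}{2\sqrt\pi}\,
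\frac{e^{-2x}}{x^{3/2}} .
\end{equation}
The potential is therefore shifted upward by $4m_c^2$. Since it
approaches this value from below, it also has a dip, located at
$z\propto1/m_c$. The two features introduced phenomenologically in
Ref.~\cite{GHS} are thus already present in the dual of the free
quark loop.

\subsection{Radiative and condensate corrections}\label{sec:corr}

To first order in $\alpha_s$ and in the gluon condensate, the OPE can
be written as
\begin{equation}
\Pi=\Big(1+\frac{\alpha_s}{\pi}\Big)\big(\Pi^{(0)}+\delta\Pi\big)
+{\rm const}.
\end{equation}
The prefactor is absorbed by taking
\begin{equation}\label{eq:g5a}
g_5^2=\frac{2\pi^2}{1+\alpha_s/\pi}.
\end{equation}
We need only two properties of the known function $\delta\Pi$
\cite{KS,SVZ}. It is analytic in $s=-Q^2$ away from the cut
$s\ge\mu^2$, and it is $O(\log|s|/|s|)$ at infinity.

Let the contour $\mathcal C$ come in from $+\infty$ below the cut,
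go around the threshold on a circle of radius less than $\mu^2$, and
return above the cut. The circle avoids the threshold singularity of
the condensate term, which is not integrable. Using the regular
solutions (\ref{eq:reg}) of the quark loop model, define
\begin{equation}\label{eq:dB}
\delta B(z)=\frac{2\pi}{i}\int_{\mathcal C}ds\;
\delta\Pi(-s)\,v(z,s)\,h(z,s).
\end{equation}
We claim that $B+\delta B$ reproduces the OPE to first order.

Since $Q^2g_5^2\Pi$ is the stationary value of
$\int w(V'^2+Q^2V^2)dz$, Eq.~(\ref{eq:PV}) shows that the first order
change of $g_5^2\Pi$ is $-\int\delta B\,(PV)'dz$.
Appendix~\ref{app:add} proves that
\begin{equation}\label{eq:square}
-\int_0^\infty vh\,(PV)'\,dz=\frac{1}{2(s+Q^2)}
\end{equation}
for $s$ on $\mathcal C$, and that the $z$ and $s$ integrals may be
exchanged. The change of $g_5^2\Pi$ is therefore
\begin{equation}
\frac{\pi}{i}\int_{\mathcal C}\frac{\delta\Pi(-s)}{s+Q^2}\,ds
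=2\pi^2\,\delta\Pi(Q^2),
\end{equation}
by Cauchy's formula. This proves the claim for all $Q^2>0$, and so
for all the moments, with their full dependence on $m_c$.

\subsection{Spectroscopic data}\label{sec:spec}

For the experimental side we begin with a background which describes
the spectrum above the $\psi'$, and then add the two narrow states.

Let $y(z,s)$ be the solution of
\begin{equation}\label{eq:y}
y''+y'/z=[\mathcal W(z)-s]\,y,\qquad y(0,s)=1,
\end{equation}
and suppose that $y_0=y(z,0)$ is positive. Let $\hat y$ be the
decaying solution at $s=-Q^2$, normalized to behave as $-\log z$ at
the origin. For the background $w=1/(zy_0^2)$, substitution shows
that Eqs.~(\ref{eq:eom}) and (\ref{eq:reg}) are solved by
\begin{equation}
\begin{aligned}
P&=\hat y/y_0, & V&=z(\hat y\,y_0'-\hat y'y_0),\\
h&=y/y_0, & v&=L(s,0),
\end{aligned}
\end{equation}
where
\begin{equation}
\begin{split}
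L(s_1,s_2)&=\int_0^z z'\,y(z',s_1)\,y(z',s_2)\,dz'\\
&=z\,\frac{y'(s_1)y(s_2)-y(s_1)y'(s_2)}{s_2-s_1}.
\end{split}
\end{equation}
For $s_1=s_2$ the last expression is understood as a limit. Thus
$g_5^2\Pi$ is the constant term of $\hat y$ at the origin, and
\begin{equation}
N_{jk}=\frac{\delta_{jk}}{g_5^2f_k^2}+L(m_j^2,m_k^2).
\end{equation}
Equation (\ref{eq:reg}) implies $N_{jk}-v_jh_k=m_j^{-1}K_{jk}m_k$,
so that $\det K/\det N=1-\sum h_j(N^{-1})_{jk}v_k$. With the $J/\psi$
and $\psi'$ added, the dilaton is therefore given by
\begin{equation}\label{eq:closed}
e^{\Phi/2}=y_0-\sum_{j,k=1}^2y(z,m_j^2)\,(N^{-1})_{jk}\,L(m_k^2,0).
\end{equation}
We consider two choices of $\mathcal W$.

The \emph{threshold model} has $\mathcal W=s_0$. Then
\begin{equation}
y=I_0\big(z\sqrt{s_0-s}\big),\qquad
\hat y=K_0\big(z\sqrt{s_0+Q^2}\big),
\end{equation}
and Eq.~(\ref{eq:poles}) with $g_5^2=2\pi^2$ gives
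\begin{equation}\label{eq:thr}
\Pi=-\sum_{k=1}^2\frac{f_k^2\,Q^2}{m_k^2(m_k^2+Q^2)}
-\frac1{4\pi^2}\log\Big(1+\frac{Q^2}{s_0}\Big).
\end{equation}
This is Eq.~(\ref{eq:disp}) for two narrow resonances and the
continuum $R_c=\frac43\theta(s-s_0)$.

The \emph{tower model} has $\mathcal W=\sigma^2z^2/16+m_3^2-\sigma/2$.
With $\nu=(m_3^2-s)/\sigma$,
\begin{equation}
\begin{split}
y&=e^{-\sigma z^2/8}\,{}_1F_1(\nu,1,\sigma z^2/4),\\
\hat y&=\tfrac12\Gamma(\nu)\,e^{-\sigma z^2/8}\,
\mathsf U(\nu,1,\sigma z^2/4),
\end{split}
\end{equation}
where $\mathsf U$ is the Tricomi function. At the origin
$\hat y\simeq-\log z-\frac12\psi(\nu)+{\rm const}$, with $\psi$ the
digamma function. The spectrum above the $\psi'$ is a linear
trajectory $m_3^2+j\sigma$, $j=0,1,\dots$, with equal decay constants
$f^2=\sigma/(2g_5^2)$. The moments are
\begin{equation}\label{eq:tower}
\mathscr{M}_n=\sum_{k=1}^2\frac{f_k^2}{m_k^{2n+2}}
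+\frac{\zeta(n+1,m_3^2/\sigma)}{2g_5^2\,\sigma^n},
\end{equation}
where $\zeta$ is the Hurwitz function. Without the added states and
for $m_3^2=\sigma$, this is the soft-wall model \cite{KKSS}. A related
soft wall with an arbitrary intercept was found by Afonin
\cite{Afonin}.

\section{Results}
\label{sec:results}

We first repeat the comparison of Ref.~\cite{Hohler}. The data were
represented there by two resonances and a step at $s_0=16$~GeV$^2$,
which is precisely Eq.~(\ref{eq:thr}). The threshold model therefore
agrees with this benchmark for every moment and at every $Q^2$.

Table~\ref{tab:old} also shows why the shift and dip model did not.
With $g_5^2=4\pi^2$, the excited states of a holographic model are
dual to only half of the charm continuum. The third column is obtained
by halving the logarithm in Eq.~(\ref{eq:thr}), with the resonance
parameters $m_k=3.096$, $3.685$~GeV and $f_k=416$, $296$~MeV of
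Ref.~\cite{GHS}. It reproduces every published ratio to within $0.01$.
The deficit is thus explained by the normalization, with no appeal to
the shape of the potential or to $1/N_c$ corrections.

\begin{table}[htb]
\begin{tabular}{c|c|c|c}
\hline
$n$ & Shift and dip & Half continuum & Threshold model\\ \hline
1 & 0.79 & 0.799 & 1\\
2 & 0.91 & 0.912 & 1\\
3 & 0.96 & 0.959 & 1\\
4 & 0.98 & 0.980 & 1\\
5 & 0.99 & 0.990 & 1\\ \hline
\end{tabular}
\caption{Ratio of the moments to the benchmark of Ref.~\cite{Hohler}.
The second column is taken from that work. The last column is exact.}
\label{tab:old}
\end{table}

A more demanding test is provided by the experimental moments of
Ref.~\cite{Chet}. These have errors of about $1\%$, and use the
measured cross section up to $4.8$~GeV and perturbative QCD above it.
We compare them with the tower model, using the notation
$M_n=10^{n-1}\frac{16\pi^2}{3}\mathscr{M}_n$.

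The masses and widths of the $J/\psi$ and $\psi'$ are those of
Ref.~\cite{Chet}, which correspond to $f_k=408$ and $288$~MeV. We
identify the next two states with the $\psi(4040)$ and $\psi(4415)$
\cite{PDG}, so that $m_3=4.040$~GeV and $\sigma=3.171$~GeV$^2$. The
coupling is Eq.~(\ref{eq:g5a}) with $\alpha_s(3~{\rm GeV})=0.254$
\cite{KSS}. No parameter remains to be fitted. The Hurwitz function
can be evaluated from the Euler--Maclaurin formula,
\begin{equation}
\begin{split}
\frac{\zeta(n+1,m_3^2/\sigma)}{\sigma^n}
&=\frac1{n\bar s^{\,n}}\bigg[1-\frac{n(n+1)}{24}\frac{\sigma^2}{\bar s^2}\\
&\quad+\frac{7\,(n+3)!}{5760\,(n-1)!}\frac{\sigma^4}{\bar s^4}
-\dots\bigg],
\end{split}
\end{equation}
where $\bar s=m_3^2-\sigma/2=14.736$~GeV$^2$. The terms omitted from
the bracket are below $2\times10^{-4}$ for $n\le4$.

\begin{table}[htb]
\begin{tabular}{c|cc|cc|c}
\hline
 & \multicolumn{2}{c|}{Above $\psi'$} & \multicolumn{2}{c|}{Total} & \\
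$n$ & Model & Expt & Model & Expt & Ratio\\ \hline
1 & 0.0974 & 0.0963(18) & 0.2165 & 0.2154(23) & 1.005\\
2 & 0.0328 & 0.0321(9) & 0.1497 & 0.1490(17) & 1.005\\
3 & 0.0147 & 0.0143(5) & 0.1312 & 0.1308(16) & 1.003\\
4 & 0.0074 & 0.0072(3) & 0.1250 & 0.1248(16) & 1.001\\ \hline
\end{tabular}
\caption{Moments $M_n$, in GeV$^{-2n}$, of the tower model and from
Ref.~\cite{Chet}. The errors of the threshold and continuum
contributions have been added in quadrature.}
\label{tab:new}
\end{table}

The results are in Table~\ref{tab:new}. All four moments agree to
about $0.5\%$, whereas the first moment of the shift and dip model is
$24\%$ below these data. The resonances are common to the model and
the data, so the real test is the contribution above the $\psi'$. It
agrees within one standard deviation for each $n$.

The outcome depends only mildly on the coupling. For
$0.20\le\alpha_s\le0.30$ the first ratio lies between $0.998$ and
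$1.011$. If $\alpha_s$ is dropped altogether, the four ratios are
$0.97$, $0.99$, $0.99$, and $1.00$.

The moments also control the polarization function. Take any
nonnegative cross section with the same two resonances, a remainder
supported on $s\ge13.9$~GeV$^2$, and the central moments of
Table~\ref{tab:new}. We show that its $\Pi$ differs from that of the
tower model by less than $2\%$ for $0<Q^2\le10$~GeV$^2$.

In the units of $M_1$, the function $-\Pi/Q^2$ is
$\int R_c\,ds/[s^2(1+\xi)]$ with $\xi=Q^2/s$. Put
$\lambda=Q^2/(10~{\rm GeV}^2)$ and $\xi_1=0.54\lambda$, and use the
identity
\begin{equation}
\frac1{1+\xi}=1-c_1\xi+c_2\xi^2-c_2\frac{\xi(\xi-\xi_1)^2}{1+\xi},
\end{equation}
where $c_2=(1+\xi_1)^{-2}$ and $c_1=(1+2\xi_1)c_2$. Above the $\psi'$
we have $\xi\le0.72\lambda$, so the last term has a fixed sign and is
smaller than $0.01$. It contributes at most $0.0010$ to the difference
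between model and data. The first three moments differ by $0.0011$,
$0.0007$, and $0.0004$, and $c_2\le c_1\le1$, so the polynomial
contributes at most $0.0011$. By Jensen's inequality the experimental
integral is at least $M_1^2/(M_1+\lambda M_2)>0.127$, which gives the
stated bound.

Finally, a confining background can match any finite number $2J$ of
measured moments exactly. Let $\bar{\mathscr M}_n$ be the moments of
the continuum above the open charm threshold $s_{\rm th}$. The
$J\times J$ matrices $H^{(p)}_{ij}=\bar{\mathscr M}_{i+j+p}$, with
$0\le i,j<J$, obey $0<H^{(2)}<H^{(1)}/s_{\rm th}$. These strict
inequalities survive the subtraction of the moments of a tower if
$m_3$ is large enough. Gaussian quadrature then represents the
remainder by $J$ states with $m^2>s_{\rm th}$ and $f^2>0$, and these
are added by extending the sum in Eq.~(\ref{eq:closed}). This use of
quadrature is akin to the Pad\'e approach of Ref.~\cite{Pade}.

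\section{Discussion}
\label{sec:disc}

We have shown that the holographic action of Refs.~\cite{Hohler,GHS}
can satisfy the heavy-quark sum rules for all moments, on either the
OPE side or the experimental side. This settles both of the problems
raised in Ref.~\cite{Hohler}. The first moment is repaired without
changing the $J/\psi$ or the $\psi'$, and the dependence of the
background on the quark mass is given, at leading order, by
Eq.~(\ref{eq:main}). That background applies to any heavy flavor. It
also contains all of the logarithmic mass corrections which are absent
from the ansatz of Ref.~\cite{CGN}.

The results have several limitations. The backgrounds are
reconstructed from the correlator, and we have not derived them from
five-dimensional gravitational equations. Equation (\ref{eq:dB}) holds
to first order, like the OPE which it reproduces. The quark loop model
has a continuous spectrum, so bound states must be added with
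Eq.~(\ref{eq:insert}). The states of the tower model represent the
whole open charm cross section. Their decay constant of $295$~MeV
therefore exceeds those of the $\psi(4040)$ and $\psi(4415)$, which
are better described by spectroscopic fits such as Ref.~\cite{Zhang}.

The change of normalization may also matter at finite temperature.
With Eq.~(\ref{eq:g5}) the $J/\psi$ stands on a continuum twice as
high as in Ref.~\cite{GHS}, and it would be worthwhile to recompute
its dissociation temperature with the tower model.

\appendix

\section{Adding states to a background}\label{app:add}

Let $(V,P)$ solve Eq.~(\ref{eq:eom}) with $V(0)=1$, and let $(v,h)$ be
the regular solution at $s$. Define
\begin{equation}
b=\frac{s\,vP-hV}{s+Q^2},\qquad c=vP-b .
\end{equation}
The equations of motion give
\begin{equation}\label{eq:bc}
b'=hP/w,\quad c'=-wvV,\quad hV=sc-Q^2b,
\end{equation}
and at the boundary $c=-b=1/(s+Q^2)$.

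Consider a single state with $s=m^2$. Then $N$ and $K$ are numbers,
and $N-K=vh$. Put
\begin{equation}
\begin{split}
\tilde V&=V+\frac{Q^2vb}{N}=\frac{KV+s\,vc}{N},\\
\tilde P&=P+\frac{hc}{K}=\frac{NP-hb}{K}.
\end{split}
\end{equation}
Differentiating the first form of each, we find
\begin{equation}
\begin{split}
\tilde V'&=-\frac{Q^2}{w}\Big(1-\frac{vh}{N}\Big)\Big(P-\frac{hb}{N}\Big)
=-\frac{Q^2\tilde P}{\tilde w},\\
\tilde P'&=-w\Big(1+\frac{vh}{K}\Big)\Big(V+\frac{s\,vc}{K}\Big)
=-\tilde w\tilde V,
\end{split}
\end{equation}
with $\tilde w=wN^2/K^2$. Moreover,
\begin{equation}\label{eq:iso}
\frac{\tilde P^2}{\tilde w}=\frac{P^2}{w}-\Big(\frac{b^2}{N}\Big)',\qquad
\tilde w\tilde V^2=wV^2-\Big(\frac{sc^2}{K}\Big)'.
\end{equation}
Since $N$, $K$, and $s$ are positive, the new solution has a finite
infrared action whenever the old one does. At the boundary
$N/K=1+O(z^2)$, $\tilde V\to1$, and
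$\tilde P-P\to g_5^2f^2/(m^2+Q^2)$. This proves
Eq.~(\ref{eq:poles}) for one state.

For several states, apply the same map to the regular solutions
$(V,P)=(m_k^2v_k,h_k)$. For these, $b=N_{1k}$ and
$c=-(m_k/m_1)K_{1k}$. The bilinear version of Eq.~(\ref{eq:iso}) then
shows that, once the first state is added, the matrices for the
remaining states are $N_{jk}-N_{j1}N_{1k}/N_{11}$ and
$K_{jk}-K_{j1}K_{1k}/K_{11}$. These are Schur complements, and
Eq.~(\ref{eq:insert}) follows by induction.

We turn to Eq.~(\ref{eq:square}). From Eqs.~(\ref{eq:reg}) and
(\ref{eq:bc}),
\begin{equation}
\begin{split}
PV\,(vh)'&=b'(sc-Q^2b)+sc'(b+c)\\
&=\big[s\,bc+\tfrac12sc^2-\tfrac12Q^2b^2\big]'.
\end{split}
\end{equation}
The bracket equals $-1/[2(s+Q^2)]$ at the boundary. An integration by
parts gives Eq.~(\ref{eq:square}), provided that the terms at infinity
vanish.

In the quark loop model $U-\mu^2-3/(4z^2)$ is integrable, and
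$k=\sqrt{s-\mu^2}$ stays away from zero on $\mathcal C$. The standard
Volterra estimates for the regular solution and its derivative
\cite{CS} then give
\begin{equation}
|vh|\le C\,\frac{z^2\,e^{2|{\rm Im}\,k|z}}{(1+|k|z)^2},
\end{equation}
and show that $\sqrt w\,v$ and $h/\sqrt w$ are
$O(e^{|{\rm Im}\,k|z})$ at infinity. On $\mathcal C$ we have
$|{\rm Im}\,k|<\mu$, while $\sqrt w\,V$ and $P/\sqrt w$ fall as
$e^{-z\sqrt{\mu^2+Q^2}}$. The terms at infinity therefore vanish.
Since $(PV)'=O(1/z)$ at the boundary, the integral of $|vh\,(PV)'|$ is
$O(\log|s|/|s|)$. The double integral in Sec.~\ref{sec:corr} thus
converges absolutely.

\section{The auxiliary equation}\label{app:lax}

Write $\eta=e^{-u}$, $S=\sinh\theta$, and $C=\cosh\theta$. Integrating
Eq.~(\ref{eq:sg}) shows that the expansions (\ref{eq:ising}) may be
differentiated. In particular, $xu'=-1+1/\ell+O(x^4\ell^2)$ at small
$x$.

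We use the Lax pair of Eq.~(\ref{eq:sg}) \cite{FN} in the form
$\Psi'=\mathcal A\Psi$, $\partial_\theta\Psi=\mathcal B\Psi$, where
\begin{equation}
\begin{split}
\mathcal A&=\begin{pmatrix}0&\cosh(\theta+u)\\
\cosh(\theta-u)&0\end{pmatrix},\\
\mathcal B&=x\begin{pmatrix}-u'/2&\sinh(\theta+u)\\
\sinh(\theta-u)&u'/2\end{pmatrix}.
\end{split}
\end{equation}
The off-diagonal entries of
$\partial_\theta\mathcal A-\mathcal B'+[\mathcal A,\mathcal B]$ vanish
identically. The diagonal entries are
$\pm[\frac12(xu')'-x\sinh2u]$, which vanish by Eq.~(\ref{eq:sg}).

Because $u$ decays exponentially, the $x$ equation has a solution
$\Psi\simeq e^{-Cx}(1,-1)^T$ which is smooth in $\theta$. By
compatibility, $\partial_\theta\Psi-\mathcal B\Psi$ also solves the
$x$ equation. It decays, so it is a multiple of $\Psi$. Rescaling
$\Psi$ by a function of $\theta$ makes it vanish, and $\Psi$ then
solves both equations.

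Set $\Psi_1=e^{\theta/2}(X+Y)$ and $\Psi_2=e^{-\theta/2}(X-Y)$. The
two equations become
\begin{equation}\label{eq:XY}
\begin{split}
X'&=(\sinh u+\eta C^2)X+\eta SC\,Y,\\
Y'&=-\eta SC\,X-(\sinh u+\eta C^2)Y,
\end{split}
\end{equation}
and
\begin{equation}\label{eq:XYt}
\begin{split}
\partial_\theta X&=x\eta SC\,X+(d_1-d_2)Y,\\
\partial_\theta Y&=(d_1+d_2)X-x\eta SC\,Y,
\end{split}
\end{equation}
with $d_1=-\frac12(xu'+1)$ and
$d_2=\frac x2(\eta^{-1}-\eta\cosh2\theta)$. Now define
\begin{equation}
\chi=\sqrt\eta\,(Y+X\coth\theta),\qquad
\bar\chi=\frac{X\coth\theta}{\sqrt\eta}.
\end{equation}
Equation (\ref{eq:XY}) gives $\chi'-\omega\chi=\bar\chi$ and
$\bar\chi'+\omega\bar\chi=C^2\chi$. Since $C^2=1+t$, the function
$\chi$ is the decaying solution of Eq.~(\ref{eq:aux}).

To find its behavior at the origin, consider $\ell^{1/2}X$ and
$\ell^{-1/2}Y$. By Eqs.~(\ref{eq:ising}) and (\ref{eq:XY}), they obey
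a linear system with coefficients of order $x\ell^2$. They therefore
have limits $X_0(\theta)$ and $Y_0(\theta)$, not both zero, which are
approached locally uniformly in $\theta$ with corrections
$O(x^2\ell^2)$.

As $x\to0$ we have $\ell d_1\to-\frac12$ and $\ell d_2\to\frac12$, so
Eq.~(\ref{eq:XYt}) reduces to
\begin{equation}
\partial_\theta X_0=-Y_0,\qquad \partial_\theta Y_0=0 .
\end{equation}
At $\theta=0$, Eq.~(\ref{eq:XY}) reads $X'=X\cosh u$, whose only
decaying solution is $X=0$. Hence $X_0=-\theta Y_0$, and $\chi$ has a
finite limit at $\theta=0$. Choosing $Y_0=1$ gives
Eq.~(\ref{eq:chi}).

For positivity, let $\phi=\exp\int\omega\,dx$. This function behaves
as $\sqrt x\,\ell$ at the origin and tends to a constant at infinity.
Any nonzero solution $\phi G$ of Eq.~(\ref{eq:aux}) with $t\ge0$
satisfies
\begin{equation}
(\phi^2GG')'=\phi^2\big[G'^2+(1+t)G^2\big]>0 .
\end{equation}
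For $\chi_t$, the quantity $\phi^2GG'$ vanishes at infinity, so
$GG'<0$ everywhere. For $\varphi$ it vanishes at the origin, so
$GG'>0$ everywhere. Neither function can have a zero. In addition,
$\varphi$ does not decay, and so it grows as $e^{\kappa x}$ with
$\kappa=\sqrt{3/2}$.

It remains to find the limits of the background. At small $x$,
\begin{equation}
\begin{split}
\omega&=\frac1{2x}-\frac1{x\ell}+\frac{x\ell}{2}+O(x^3\ell^2),\\
W&=-\frac1{4x^2}+\ell-\frac12+O(x^2\ell^2).
\end{split}
\end{equation}
It follows that $\varphi\simeq\sqrt x\,[1+\frac14x^2(\ell+1)]$ and
$D_0\simeq1+\frac14x^2(\ell-\frac12)$. The logarithms cancel in
$\Phi=2\log[\varphi/(\sqrt x\,D_0)]$, leaving $\Phi\simeq\frac34x^2$.
At large $x$ we have $D_0/\varphi\propto e^{-x}$. These two limits
give Eq.~(\ref{eq:limits}).

Also at large $x$, $\omega\simeq\frac2\pi[K_1(2x)-K_0(2x)]$, so that
\begin{equation}
W-1\simeq-\frac{e^{-2x}}{2\sqrt\pi\,x^{3/2}} .
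\end{equation}
The function $\rho=\varphi'/\varphi-\kappa$ obeys
$(\varphi e^{\kappa x}\rho)'=\varphi e^{\kappa x}(W-1)$. Because
$\kappa>1$, integration gives $\rho\simeq(W-1)/(2\kappa-2)$. Using
$U/\mu^2=W-2\rho'$, we obtain
\begin{equation}
\frac{U}{\mu^2}-1=4\kappa\rho+2\rho^2-(W-1)
\simeq\frac{\kappa+1}{\kappa-1}(W-1),
\end{equation}
which is Eq.~(\ref{eq:dip}).

\end{document}
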